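\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{A Short Computation of the Ricci Curvature\\ for Noncommutative Three Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

\begin{abstract}
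We give a short proof of the formulas of Dong, Ghorbanpour and Khalkhali for the Ricci and scalar curvature of a noncommutative three torus. Both the conformal and the non-conformal family of metrics are treated. The second heat density is encoded in a two-term expression in three real variables. We show that the one- and two-variable curvature functions are the first and second divided differences of this expression in its middle variable. The proof is self-contained, is carried out by hand, and does not use the pseudodifferential calculus. We recover all of the original functions, correcting the sign of one, and check their classical limits.
\end{abstract}

\tableofcontents

\section{Introduction}

The curvature of a noncommutative torus is read off from the heat trace of a Laplacian. This approach gave a Gauss--Bonnet theorem \cite{CT}, and then the scalar curvature in dimensions two \cite{CM,FK} and three \cite{KMS}. The Ricci curvature was introduced in \cite{FGK} by way of the Weitzenb\"ock formula. On a Riemannian manifold the second heat densities on functions and on 1-forms are proportional to $R/6$ and $R/6-\mathrm{Ric}$, so their difference isolates the Ricci operator. Dong, Ghorbanpour and Khalkhali \cite{DGK} computed this difference on the noncommutative three torus for the analogues of the metrics
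\begin{equation}\label{metrics}
e^{-2h}(dx_1^2+dx_2^2+dx_3^2)\qquad\text{and}\qquad e^{-2h}(dx_1^2+dx_2^2)+dx_3^2 .
\end{equation}
Their proof relies on Connes' pseudodifferential calculus and on computer algebra. For the second metric, the Laplacian on functions alone produces 465 terms.

In this paper we prove both results by hand (Theorems \ref{confRic} and \ref{nonconfRic}). The idea is to avoid applying the Leibniz rule to the resolvent or the heat symbol. We treat the derivations $\delta_j$ as noncommuting perturbations of the covector $\xi$. Second order perturbation theory then gives the density as $\sum\phi_{ij}(\delta_i\cdot\delta_j)$. Here $\phi_{ij}(a,b,c)$ is an explicit two-term function whose variables stand for a fixed multiple $\ell$ of $h$, placed before, between and after the two derivations. Newton interpolation in $b$ expands $\phi_{ij}$ in the three polynomials
\[
1,\qquad a-2b+c,\qquad (b-a)(c-b).
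\]
The first contributes nothing, the second turns $\delta_i\cdot\delta_j$ into $\delta_i\delta_j(\ell)$, and the third turns it into $\delta_i(\ell)\cdot\delta_j(\ell)$. So the interpolation coefficients are the curvature functions (Theorem \ref{master}).

Such computations have been simplified several times before. Lesch \cite{Lesch} introduced divided differences and the functional calculus on which ours is modelled. Lesch and Moscovici \cite{LM} removed the computer from the two-dimensional case, and Liu \cite{Liu} organized the integrals as hypergeometric functions. Ghorbanpour and Khalkhali \cite{GK} gave a general formula for the second density and applied it to the scalar curvature of metrics that include \eqref{metrics}. Closest to our argument are the works of Iochum and Masson \cite{IM} and of van Nuland, Sukochev and Zanin \cite{NSZ}, the latter building on \cite{SZ}. They treat leading symbols that are a positive element times a scalar quadratic form. Our starting point, the perturbation series in $\xi+\delta$ with differential operators as its arguments, is the same as theirs. They then commute the derivations to the right. In \cite{NSZ} this gives thirteen terms with divided differences of order up to four, and the coefficients of the operator have yet to be expanded in derivatives of $h$. Our contribution is to replace both of these steps by one interpolation, valid also for anisotropic leading symbols and for systems. Identities akin to this interpolation appear in \cite[Section 2.3]{IM}, as relations among functions that have already been computed.

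Section 2 contains the definitions and the general formula. Section 3 applies it to the conformal metric and Section 4 to the non-conformal one. Appendix A expands the functions of Section 4 into the form printed in \cite{DGK}. They agree except for a misprinted sign, discussed in Remark \ref{sign}.

\section{Preliminaries}

\subsection{Noncommutative three tori}

Let $\theta$ be a real skew-symmetric $3\times3$ matrix, and let $u_1,u_2,u_3$ be the unitary generators of $C(\mathbb T^3_\theta)$, with $u_ku_j=e^{2\pi\ii\theta_{jk}}u_ju_k$. The algebra $\A=C^\infty(\mathbb T^3_\theta)$ consists of the series $\sum_{n\in\Z^3} c_nu^n$ with rapidly decreasing coefficients. It carries the trace $\varphi(\sum c_nu^n)=c_0$, the commuting derivations $\delta_j(u^n)=n_ju^n$, and the seminorms $\|\delta^\alpha(\cdot)\|$. The $\delta_j$ are symmetric for the flat inner product $\varphi(Y^*X)$, and $\delta_j(X)^*=-\delta_j(X^*)$.

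Elements of $\A$ act by left multiplication and juxtaposition means composition, so that $[\delta_j,X]=\delta_j(X)$. We write $E_{ij}$ for the matrix units and $\delta_{ij}$ for the Kronecker symbol.

\subsection{The de Rham complex and its Laplacians}

Forms are sums $\sum X_Jdx^J$ with $X_J\in\A$ and $J\subset\{1,2,3\}$, and $d=\sum_j\ii\,\delta_j\,dx^j\wedge$. Fix a selfadjoint $h\in\A$. In \cite{DGK} the metrics \eqref{metrics} enter through the inner products $\sum_J\varphi(Y_J^*X_Jw_J^2)$ on forms of degree at most two, with the following weights:
\[
\begin{array}{l|c|ccccc}
 & k & w_\emptyset & w_1=w_2 & w_3 & w_{12} & w_{13}=w_{23}\\ \hline
\text{conformal} & e^{h/2} & k^{-3} & k^{-1} & k^{-1} & k & k\\
\text{non-conformal} & e^{h} & k^{-1} & 1 & k^{-1} & k & 1
\end{array}
\]
In both cases we put $\ell=\log k$. The map $(X_J)\mapsto(X_J^*w_J^{-1})$ is anti-unitary from the flat inner product to the weighted one. As in \cite{DGK}, we use it to transport the Laplacians $d^*d$ on functions and $dd^*+d^*d$ on 1-forms to the flat space. We call the resulting operators $\Delta_0$ and $\Delta_1$. The component $\pm\ii\delta_j$ of $d$ from $J$ to $J\cup\{j\}$ becomes $\pm\ii\, w_{J\cup\{j\}}\delta_jw_J^{-1}$. Hence
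\begin{equation}\label{laps}
\begin{aligned}
\Delta_0&=\sum_j w_\emptyset^{-1}\delta_jw_j^2\delta_jw_\emptyset^{-1},\\
(\Delta_1)_{\mu\nu}&=w_\mu\delta_\mu w_\emptyset^{-2}\delta_\nu w_\nu
+\delta_{\mu\nu}\sum_j w_\mu^{-1}\delta_jw_{j\mu}^2\delta_jw_\mu^{-1}
-w_\mu^{-1}\delta_\nu w_{\mu\nu}^2\delta_\mu w_\nu^{-1}.
\end{aligned}
\end{equation}
The terms containing $w_{\mu\mu}$ cancel, so that weight can be chosen freely.

\subsection{The Ricci density}

Let $P$ be one of these operators, acting on $\A^N$ with $N=1$ or $3$. We use the same letter for its Friedrichs extension. Lemma \ref{heat} will give $a_0(P),a_2(P)\in M_N(\A)$ such that, for every $F\in M_N(\A)$,
\begin{equation}\label{expansion}
\Tr(Fe^{-\eps^2P})=(2\pi)^3\,\varphi\tr\Big(F\big(\eps^{-3}a_0(P)+\eps^{-1}a_2(P)\big)\Big)+O(\eps),\qquad \eps\to0^+.
\end{equation}
This determines $a_2(P)$, because $\varphi$ is faithful. The factor $(2\pi)^3$ is the volume of the flat torus. With it, the densities are normalized as in the symbol formulas of \cite{DGK}; for example $a_0=(4\pi)^{-3/2}$ in the flat case.

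\begin{definition}[\cite{FGK,DGK}]
The scalar curvature is $R=a_2(\Delta_0)$, and the Ricci density is $\Ric=R\,\I-a_2(\Delta_1)$.
\end{definition}

\subsection{Functional calculus and local computations}

Let $X,Y$ be differential operators on $\A$, and let $f(a,b,c)$ be a smooth function on $\R^3$. Multiply $f$ in each variable by a cutoff equal to $1$ near the spectrum of $\ell$, write the result as $\int\hat f(\omega)e^{\ii(\omega_0a+\omega_1b+\omega_2c)}d\omega$, and set
\[
f(X\cdot Y)=\int_{\R^3}\hat f(\omega)\,e^{\ii\omega_0\ell}Xe^{\ii\omega_1\ell}Ye^{\ii\omega_2\ell}\,d\omega .
\]
By Duhamel's formula
\begin{equation}\label{duhamel}
\delta_j(e^Z)=\int_0^1e^{\tau Z}\delta_j(Z)e^{(1-\tau)Z}d\tau ,
\end{equation}
the seminorms of $e^{\ii\omega\ell}$ grow polynomially in $\omega$. So the integral converges on each element of $\A$ and depends continuously on $f\in C^\infty(\R^3)$. For $f=f_0(a)f_1(b)f_2(c)$ it equals $f_0(\ell)Xf_1(\ell)Yf_2(\ell)$. Such products span a dense subspace, so the cutoff is irrelevant and identities need only be checked on products. For example,
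\begin{equation}\label{rules}
\big((b-a)f\big)(X\cdot Y)=f([X,\ell]\cdot Y),\qquad \big((c-b)f\big)(X\cdot Y)=f(X\cdot[Y,\ell]).
\end{equation}
We define $f(X)$ for functions of two variables in the same way, and treat matrix-valued functions entrywise.

Fix $\kappa>0$ and put
\[
s=\kappa(b-a),\quad t=\kappa(c-b),\quad r=s+t,\qquad x=e^{2a},\quad y=e^{2b},\quad z=e^{2c}.
\]
For $X,Y\in\A$ and functions $K(r)$, $H(s,t)$, the elements $K(X)$ and $H(X\cdot Y)$ are the ones usually written $K(\nabla)(X)$ and $H(\nabla_{(1)},\nabla_{(2)})(X\cdot Y)$, where $\nabla=-\kappa[\ell,\cdot\,]$. A factor $x^n$ acts as left multiplication by $k^{2n}$. Inside a two-variable function, $[X,Y]$ and $\{X,Y\}$ mean $X\cdot Y-Y\cdot X$ and $X\cdot Y+Y\cdot X$.

The Laplacians \eqref{laps} are symmetric, nonnegative operators of the form
\begin{equation}\label{P}
P=\sum_{i,j}U_{ij}(\delta_i\cdot\delta_j),\qquad \sum_{i,j}U_{ij}(a,a,a)\xi_i\xi_j=p(a,\xi)\,\I,\qquad p(a,\xi)=\sum_mp_m(a)\xi_m^2 .
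\end{equation}
Here the entries of the matrices $U_{ij}$ are finite sums of smooth products $f_0(a)f_1(b)f_2(c)$, and $p_m>0$. The rest of this section applies to any such $P$. Replacing $\delta$ by $\xi+\eps\delta$ turns $P$ into $P_0+\eps P_1+\eps^2P$, where $P_0=p(\ell,\xi)$ and $P_1=\sum_jV_j(\delta_j)$ with
\begin{equation}\label{V}
V_j=\sum_mV_{jm}\xi_m,\qquad V_{jm}(a,b)=U_{mj}(a,a,b)+U_{jm}(a,b,b).
\end{equation}
Let $\Sigma_n=\{\tau_0+\dots+\tau_n=1,\ \tau_j\ge0\}$ carry the measure of mass $1/n!$.

\begin{lemma}\label{heat}
The expansion \eqref{expansion} holds with
\[
(2\pi)^3a_2(P)=\int_{\R^3}\Big(\int_{\Sigma_2}e^{-\tau_0P_0}P_1e^{-\tau_1P_0}P_1e^{-\tau_2P_0}-\int_{\Sigma_1}e^{-\tau_0P_0}Pe^{-\tau_1P_0}\Big)(\I)\,d\xi .
\]
\end{lemma}

\begin{proof}
Right multiplication by $u^n$ is unitary, commutes with $F$, and conjugates $\delta$ to $n+\delta$. For $\xi=\eps n$ it therefore conjugates $\eps^2P$ to $Q_\xi=P_0+\eps P_1+\eps^2P$, and $Q_\xi\geq0$. The sum of the diagonal entries of $Fe^{-\eps^2P}$ in the Fourier basis is
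\begin{equation}\label{sum}
\sum_{\xi\in\eps\Z^3}\varphi\tr\big(Fe^{-Q_\xi}(\I)\big).
\end{equation}
Put $g_{-1}=0$, $g_0(\tau,\xi)=e^{-\tau P_0}(\I)$ and
\[
g_m(\tau,\xi)=-\int_0^\tau e^{-(\tau-\tau')P_0}(P_1g_{m-1}+Pg_{m-2})(\tau',\xi)\,d\tau' .
\]
The asserted formula is $\int g_2(1,\xi)d\xi$. The function $g_m$ has parity $(-1)^m$ in $\xi$, and $g_m(\tau,\xi)=\tau^{m/2}g_m(1,\sqrt\tau\,\xi)$. By \eqref{duhamel}, each derivative of $e^{-\tau P_0}$ in $\delta$ and $\xi$ is bounded for $0\le\tau\le1$ by a polynomial in $|\xi|$ times $e^{-c_0\tau|\xi|^2}$, with $c_0>0$. The times in each term of $g_m(1,\cdot)$ add up to $1$, so $g_m(1,\cdot)$ is a Schwartz function with values in $M_N(\A)$.

The sum $g=\sum_{m=0}^3\eps^mg_m$ satisfies $g(0,\xi)=\I$ and
\[
(\partial_\tau+Q_\xi)g=\eps^4(P_1g_3+Pg_2+\eps Pg_3)=O\big(\eps^4\tau(1+\tau|\xi|^2)^{-3}\big),\qquad 0\le\tau\le1 .
\]
Since $e^{-\tau Q_\xi}$ is a contraction, integration in $\tau$ gives
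\[
\|e^{-Q_\xi}(\I)-g(1,\xi)\|_{L^2}=O\big(\eps^4(1+|\xi|)^{-4}\big).
\]
These errors add up to $O(\eps)$ over $\eps\Z^3$. In particular \eqref{sum} converges, and the case $F=\I$ shows that $e^{-\eps^2P}$ is trace class. The odd terms $g_1$ and $g_3$ sum to zero. For $m=0,2$, Poisson summation gives $\sum_\xi g_m(1,\xi)=\eps^{-3}\int g_m(1,\xi)d\xi+O(\eps^\infty)$.
\end{proof}

We now define the function from which all results will be read off:
\begin{equation}\label{phi}
\boxed{\ \phi_{ij}(a,b,c)=\sum_{m=1}^3G_m\,V_{im}(a,b)V_{jm}(b,c)-G_0\,U_{ij}(a,b,c),\ }
\end{equation}
where
\[
G_0=\int_{\Sigma_1}(\bar p_1\bar p_2\bar p_3)^{-1/2},\qquad G_m=\frac12\int_{\Sigma_2}\bar p_m^{\,-1}(\bar p_1\bar p_2\bar p_3)^{-1/2}.
\]
Here $\bar p_m$ is $\tau_0p_m(a)+\tau_1p_m(c)$ on $\Sigma_1$ and $\tau_0p_m(a)+\tau_1p_m(b)+\tau_2p_m(c)$ on $\Sigma_2$. We shall evaluate these integrals as divided differences, by the Hermite--Genocchi formula $[\lambda_0,\dots,\lambda_n;f]=\int_{\Sigma_n}f^{(n)}(\sum\tau_j\lambda_j)$.

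For any smooth $\phi(a,b,c)$, write $\phi^-=\phi(a,a,c)$ and $\phi^+=\phi(a,c,c)$, and put
\begin{equation}\label{KH}
\cK\phi=\frac{\kappa}{16}\,\frac{\phi^--\phi^+}{r},\qquad
\cH\phi=\frac{\kappa^2}{8}\,\frac{s(\phi-\phi^+)+t(\phi-\phi^-)}{str}.
\end{equation}
These are constant multiples of the divided differences of $\phi(a,\cdot,c)$ at $a,c$ and at $a,b,c$, so they are smooth. Both operations are linear over functions of $(a,c)$.

\begin{theorem}\label{master}
For $P$ as in \eqref{P},
\[
\pi^{3/2}a_2(P)=\sum_{i,j}\Big((\cK\phi_{ij})\big(\delta_i\delta_j(\ell)\big)+(\cH\phi_{ij})\big(\delta_i(\ell)\cdot\delta_j(\ell)\big)\Big).
\]
\end{theorem}

\begin{proof}
Let $e_{ac}$ and $e_{abc}$ be the integrals of $\exp(-\sum_m\bar p_m\xi_m^2)$ over $\Sigma_1$ and $\Sigma_2$. Evaluating the Gaussian integrals gives
\begin{equation}\label{gauss}
\pi^{3/2}\phi_{ij}=\int_{\R^3}\big(V_i(a,b)V_j(b,c)\,e_{abc}-U_{ij}(a,b,c)\,e_{ac}\big)\,d\xi ,
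\end{equation}
with convergence in $C^\infty(\R^3)$. By the continuity of the calculus, Lemma \ref{heat} says that
\begin{equation}\label{raw}
\pi^{3/2}a_2(P)=\tfrac18\sum_{i,j}\phi_{ij}(\delta_i\cdot\delta_j)(\I).
\end{equation}

Let $\partial_i=\partial/\partial\xi_i$. By \eqref{V}, $V_i(a,a)=\partial_ip(a,\xi)\,\I$ and $\partial_iV_j(a,c)=U_{ij}^-+U_{ji}^+$. Differentiating under the integral sign gives $-\partial_ie_{ac}=\partial_ip(a,\xi)\,e_{aac}+\partial_ip(c,\xi)\,e_{acc}$. So \eqref{gauss} yields
\[
\pi^{3/2}(\phi_{ij}^-+\phi_{ji}^+)=-\int_{\R^3}\partial_i\big(V_j(a,c)\,e_{ac}\big)\,d\xi=0 .
\]
Hence $\phi_{ij}^-+\phi_{ij}^+$ is antisymmetric in $i,j$, and $\cK\phi_{ij}$ is symmetric.

Now insert into \eqref{raw} the interpolation formula
\[
\tfrac18\phi=\tfrac1{16}(\phi^-+\phi^+)+(a-2b+c)\,\cK\phi+(b-a)(c-b)\,\cH\phi ,
\]
which is immediate from \eqref{KH}. The first term does not depend on $b$, so it acts on the product $\delta_i\delta_j$, and antisymmetry makes its sum vanish. The second term gives $\cK\phi_{ij}$ applied to $\ell\delta_i\delta_j-2\delta_i\ell\delta_j+\delta_i\delta_j\ell$. The part of this operator symmetric in $i,j$ is $[\delta_i,[\delta_j,\ell]]=\delta_i\delta_j(\ell)$. By \eqref{rules}, the third term gives $(\cH\phi_{ij})(\delta_i(\ell)\cdot\delta_j(\ell))$.
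\end{proof}

In the applications each entry of $\phi_{ij}$ is homogeneous in $(x,y,z)$, of some degree $n$. We may then set $x=1$ and put the factor $k^{2n}$ on the left. From now on we use $x,y,z$ as the arguments of $U_{ij}$ and $V_{jm}$, and write $v=z/y$.

\section{Ricci density for conformally flat metrics}

Here $\ell=h/2$ and we take $\kappa=6$. Thus $\nabla=-3[h,\cdot\,]$ is the logarithm of the modular operator $X\mapsto k^{-6}Xk^6$.\footnote{This is the definition of $\nabla$ in \cite{DGK}. The expression $-\frac32[h,\cdot\,]$ given for it there is a misprint.} When $x=1$ we have
\[
y=e^{s/3},\qquad v=e^{t/3},\qquad z=e^{r/3}.
\]
We abbreviate $\sigma=x+z$, $\rho=xz$, $\delta^2(\ell)=\sum_j\delta_j^2(\ell)$ and $\square(\ell)=\sum_j\delta_j(\ell)\cdot\delta_j(\ell)$.

Both Laplacians have $p_m=x^2$. Therefore
\[
G_0=-2[x^2,z^2;\lambda^{-1/2}]=\frac2{\rho\sigma},\qquad
G_m=\tfrac23[x^2,y^2,z^2;\lambda^{-1/2}]=\frac{2(\sigma+y)}{3\rho\sigma y(x+y)(y+z)} .
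\]
It is convenient to write $\phi=2\psi/(3\rho^{3/2}\sigma)$. At $x=1$, \eqref{KH} then becomes
\begin{equation}\label{KHconf}
\cK\phi=\frac{\psi^--\psi^+}{4r\,z^{3/2}(1+z)},\qquad
\cH\phi=\frac{3s(\psi-\psi^+)+3t(\psi-\psi^-)}{str\,z^{3/2}(1+z)},
\end{equation}
where $\psi^-$ and $\psi^+$ are the values at $y=1$ and $y=z$. Every $\phi$ in this section has degree $-1$.

\subsection{Scalar curvature}

\begin{theorem}\label{confR}
For the conformally flat metric, $\pi^{3/2}k^2R=K(\delta^2(\ell))+H(\square(\ell))$, where
\[
K=\frac{1-z}{r\sqrt z\,(1+z)},\qquad
H=-\frac{3s(y+3)(v-1)-3t(y-1)(3v+1)}{str\sqrt z\,(1+z)} .
\]
\end{theorem}

\begin{proof}
By \eqref{laps}, $\Delta_0=\sum_j k^3\delta_jk^{-2}\delta_jk^3$. So $U_{ij}=\delta_{ij}\rho^{3/2}/y$ and $V_{jm}(x,y)=\delta_{jm}\sqrt{xy}\,(x+y)$. Formula \eqref{phi} gives $\psi_{ij}=\delta_{ij}\psi$ with $\psi=\rho(\sigma+y-3\rho/y)$. At $x=1$,
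\[
\psi-\psi^+=-z(y+3)(v-1),\qquad \psi-\psi^-=z(y-1)(3v+1),\qquad \psi^--\psi^+=4z(1-z).
\]
Apply \eqref{KHconf} and Theorem \ref{master}.
\end{proof}

\subsection{The Ricci density}

\begin{proposition}\label{conf1}
For the conformally flat metric,
\begin{align*}
\pi^{3/2}k^2a_2(\Delta_1)={}&\Big(-\tfrac12K(\delta^2(\ell))+T(\square(\ell))\Big)\I+\sum_{i,j}\Lambda_{ij}E_{ij},\\
\Lambda_{ij}={}&F\big(\delta_i\delta_j(\ell)\big)+W\big(\delta_i(\ell)\cdot\delta_j(\ell)\big)+S\big([\delta_j(\ell),\delta_i(\ell)]\big),
\end{align*}
where
\begin{align*}
F&=\frac{z^3-1}{2r\,z^{3/2}(1+z)},\qquad
W=\frac{6(1+z+z^2)\big(s(z-y)+t(1-y)\big)}{str\,z^{3/2}(1+z)},\\
T&=\frac{3s(v-1)(y^2-yz+z+1)+3t(1-y)(vz+y+v-1)}{str\,y\sqrt z\,(1+z)},\\
S&=\frac{3s(v-1)\big((1+z)^2-yz\big)+3t(1-y)\big(v(1+z)^2-z\big)}{str\,z^{3/2}(1+z)} .
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{laps}, $(\Delta_1)_{\mu\nu}=k^{-1}\delta_\mu k^6\delta_\nu k^{-1}+\delta_{\mu\nu}\sum_jk\delta_jk^2\delta_jk-k\delta_\nu k^2\delta_\mu k$. Hence
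\begin{align*}
U_{ij}&=\rho^{-1/2}\big(y^3E_{ij}+\rho y(\delta_{ij}\I-E_{ji})\big),\\
V_{jm}(x,y)&=\frac{x+y}{\sqrt{xy}}\Big(xy\,\delta_{jm}\I+(x-y)(xE_{mj}-yE_{jm})\Big).
\end{align*}
We have $\sum_m(xE_{mi}-yE_{im})(yE_{mj}-zE_{jm})=y(\sigma-3y)E_{ij}-\rho\,\delta_{ij}\I$. Put $q=(y-x)(y-z)=y^2-\sigma y+\rho$. Then $\sum_mV_{im}(x,y)V_{jm}(y,z)=(x+y)(y+z)M_{ij}/(y\sqrt\rho)$, where
\[
M_{ij}=\rho(y^2+q)\,\delta_{ij}\I+\rho y(\sigma-2y)E_{ji}+\big(y^2(\sigma y-2\rho)+qy(3y-\sigma)\big)E_{ij}.
\]
Formula \eqref{phi} gives $\psi_{ij}=(\sigma+y)y^{-2}M_{ij}-3\sqrt\rho\,U_{ij}$. Collecting powers of $y$, we get
\[
\psi_{ij}=\psi_T\,\delta_{ij}\I+\psi_WE_{ij}+\psi_S(E_{ji}-E_{ij}),
\]
with
\[
\psi_T=\rho\Big(\sigma-y+\frac{\rho-\sigma^2}{y}+\frac{\rho\sigma}{y^2}\Big),\qquad
\psi_W=(\sigma^2-\rho)(\sigma-2y),\qquad
\psi_S=\rho\Big(y-\sigma+\frac{\sigma^2}y\Big).
\]
At $x=1$ the differences needed in \eqref{KHconf} are
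\[
\begin{array}{c|ccc}
 & \psi-\psi^+ & \psi-\psi^- & \psi^--\psi^+\\ \hline
\psi_T & v(v-1)(y^2-yz+z+1) & v(1-y)(vz+y+v-1) & 2z(z-1)\\
\psi_W & 2(1+z+z^2)(z-y) & 2(1+z+z^2)(1-y) & 2(z^3-1)\\
\psi_S & (v-1)\big((1+z)^2-yz\big) & (1-y)\big(v(1+z)^2-z\big) &
\end{array}
\]
The last entry is not needed, since $\sum_{i,j}\delta_i\delta_j(\ell)(E_{ji}-E_{ij})=0$. Theorem \ref{master} now gives the stated formula.
\end{proof}

Subtracting Proposition \ref{conf1} from Theorem \ref{confR} proves the first main result of \cite{DGK}.

\begin{theorem}\label{confRic}
The Ricci density of the conformally flat metric is
\[
\Ric=\pi^{-3/2}k^{-2}\bigg(\Big(\tfrac32K(\delta^2(\ell))+(H-T)(\square(\ell))\Big)\I-\sum_{i,j}\Lambda_{ij}E_{ij}\bigg),
\]
with $K,H$ as in Theorem \ref{confR} and $T,\Lambda_{ij}$ as in Proposition \ref{conf1}.\qed
\end{theorem}

\begin{remark}
At $s=t=0$ the functions $K,H,F,T,W$ take the values $-\frac16,\frac16,\frac14,-\frac13,\frac12$. For $\theta=0$ we have $\delta_j=-\ii\,\partial/\partial x_j$, and so
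\[
8\pi^{3/2}\Ric_{ij}=e^{-h}\Big(\delta_{ij}\sum_m(h_{mm}-h_m^2)+h_{ij}+h_ih_j\Big).
\]
This is the classical Ricci operator multiplied by the volume density $e^{-3h}$.
\end{remark}

\section{Ricci density for non-conformal perturbations}

Here $\ell=h$ and we take $\kappa=2$, so that $\nabla=-2[h,\cdot\,]$. When $x=1$ we have
\[
y=e^s,\qquad v=e^t,\qquad z=e^r .
\]
In this section the indices $i,j,m$ range over $\{1,2\}$. We write $\delta_\parallel^2(h)=\sum_j\delta_j^2(h)$ and $\square_\parallel(h)=\sum_j\delta_j(h)\cdot\delta_j(h)$.

Both Laplacians have $p_1=p_2=x$ and $p_3=1$. Therefore $G_0=A$, $G_1=G_2=-B/2$ and $G_3=C/2$, where
\[
A=[x,z;\log],\qquad B=[x,y,z;\log],\qquad C=[x,y,z;\lambda\log\lambda]=yB+A .
\]
Set $x=1$ and $\beta_s=\frac s2\coth\frac s2$. Then $s/(e^s-1)=\beta_s-\frac s2$ and $se^s/(e^s-1)=\beta_s+\frac s2$. In particular $A=\beta_r-\frac r2$. A second divided difference can be written in three ways as a quotient of first ones, and this gives
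\begin{equation}\label{six}
\begin{aligned}
(z-1)yB&=\beta_t-\beta_s-\tfrac r2, &\qquad (z-1)C&=\beta_t-\beta_s+\tfrac r2,\\
(y-z)B&=\beta_s-\beta_r+\tfrac t2, & (z-y)C&=\beta_r-\beta_s+\tfrac t2,\\
(y-1)zB&=\beta_t-\beta_r-\tfrac s2, & (1-y)C&=\beta_r-\beta_t-\tfrac s2 .
\end{aligned}
\end{equation}
Define
\begin{gather*}
f_1=-\sqrt z\,(yB+C)=\frac{\beta_s-\beta_t}{\sinh(r/2)},\\
\gamma=(y-1)(y-z)B=s-A(y-1),\qquad \gamma^*=t-A(v-1).
\end{gather*}
Both $\gamma$ and $\gamma^*$ vanish when $s=0$ or $t=0$.

In \eqref{KH}, $\phi^-$ and $\phi^+$ are now the values at $(0,r)$ and $(r,0)$, and the constants are $\frac18$ and $\frac12$. Functions of $r$ are annihilated by $\cK$ and $\cH$ and can be pulled out of both. All other values that we need are in the following table, which defines $K_1$, $H_1$ and $S_1$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cc}
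\phi & \cK\phi & \cH\phi\\ \hline
f_1 & K_1=\dfrac{1-\beta_r}{4r\sinh(r/2)} & H_1=\dfrac{r(\beta_s-\beta_t)+(s-t)(1-\beta_r)}{2str\sinh(r/2)}\\
-\beta_s-\beta_t & 0 & S_1=\dfrac{1+\beta_r-\beta_s-\beta_t}{2st}\\
t-s & 1/4 & 0\\
\gamma/y,\ \ \gamma^* & 0 & \phi/(2st)
\end{array}
\end{equation}

\subsection{Scalar curvature}

\begin{theorem}\label{nonconfR}
For the non-conformal metric,
\[
\pi^{3/2}R=K_1(\delta_\parallel^2(h))+H_1(\square_\parallel(h))+k^{-2}\Big(K_2(\delta_3^2(h))+H_2\big(\delta_3(h)\cdot\delta_3(h)\big)\Big),
\]
where
\[
K_2=-\frac{1+z}{2z}K_1-\frac1{8\sqrt z},\qquad H_2=-\frac{1+z}{2z}H_1+\frac{\gamma^*}{4st\sqrt z}.
\]
\end{theorem}

\begin{proof}
By \eqref{laps}, $\Delta_0=\sum_jk\delta_j^2k+k\delta_3k^{-2}\delta_3k$. The nonzero coefficients are
\[
U_{jj}=\sqrt{xz},\qquad U_{33}=\frac{\sqrt{xz}}y,\qquad V_{jj}=2\sqrt{xy},\qquad V_{33}=\frac{x+y}{\sqrt{xy}} .
\]
So $\phi$ is diagonal, $\phi_{jj}$ has degree $0$, and $\phi_{33}$ has degree $-1$. At $x=1$, formula \eqref{phi} gives $\phi_{jj}=-\sqrt z(2yB+A)=f_1$ and
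\[
\phi_{33}=f_2:=\frac1{\sqrt z}\Big(\frac{(1+y)(y+z)}{2y}\,C-Av\Big).
\]
Use $(1+y)(y+z)=2y(1+z)+(y-1)(y-z)$ and $(y-1)(y-z)C/y=s+A(v-z)$. Since $2C-A=-f_1/\sqrt z$ and $s+A-Av=\gamma^*+s-t$, we get
\[
f_2=-\frac{1+z}{2z}f_1+\frac{\gamma^*+s-t}{2\sqrt z}.
\]
Apply \eqref{table} and Theorem \ref{master}.
\end{proof}

\subsection{Laplacian on 1-forms and the Ricci density}

Let $\I'=E_{11}+E_{22}$ and $J_{ij}=E_{ij}-E_{ji}$.

\begin{lemma}\label{phis}
For $\Delta_1$ we have, at $x=1$,
\begin{align*}
\phi_{ij}&=\delta_{ij}\Big(\big(f_1\cosh\tfrac r2+\tfrac{t-s}2\big)\I'+f_1E_{33}\Big)+(\beta_r-\beta_s-\beta_t)J_{ij},\\
\phi_{i3}&=z^{-1/2}\big(\beta_r-\beta_s+\tfrac t2\big)E_{i3}+\big(\beta_s-\beta_r+\tfrac t2\big)E_{3i},\\
\phi_{3i}&=z^{-1/2}\big(\beta_t-\beta_r-\tfrac s2\big)E_{i3}+\big(\beta_r-\beta_t-\tfrac s2\big)E_{3i},\\
\phi_{33}&=-\Big(\frac{f_1}{\sqrt z}+\frac\gamma{2y}\Big)\I'+\Big(f_2-\frac{\gamma^*+s-t}{\sqrt z}\Big)E_{33}.
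\end{align*}
These functions have degrees $0$, $-\frac12$, $-\frac12$ and $-1$, respectively.
\end{lemma}

\begin{proof}
From \eqref{laps} and $\delta_3\delta_i=\delta_i\delta_3$ we read off
\begin{align*}
U_{ij}&=yJ_{ij}+\delta_{ij}(y\I'+\sqrt{xz}\,E_{33}), & U_{i3}&=\frac{y-z}{\sqrt z}E_{i3},\\
U_{33}&=\I'+\frac y{\sqrt{xz}}E_{33}, & U_{3i}&=\frac{y-x}{\sqrt x}E_{3i}.
\end{align*}
By \eqref{V},
\begin{align*}
V_{jm}&=(y-x)J_{jm}+\delta_{jm}\big((x+y)\I'+2\sqrt{xy}\,E_{33}\big), & V_{j3}&=0,\\
V_{3m}&=(x-y)\Big(\frac{E_{m3}}{\sqrt y}-\frac{E_{3m}}{\sqrt x}\Big), & V_{33}&=2\I'+\frac{x+y}{\sqrt{xy}}E_{33}.
\end{align*}
The degrees are now evident. We have $\sum_mJ_{im}J_{jm}=-\delta_{ij}\I'$, $\sum_mJ_{im}E_{m3}=E_{i3}$ and $\sum_mE_{3m}J_{im}=-E_{3i}$. With the first factor evaluated at $(1,y)$ and the second at $(y,z)$, it follows that
\begin{align*}
\textstyle\sum_mV_{im}V_{jm}&=2\delta_{ij}\big((y^2+z)\I'+2y\sqrt z\,E_{33}\big)+2(y^2-z)J_{ij},\\
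\textstyle\sum_mV_{im}V_{3m}&=2(y-z)\big(yE_{i3}/\sqrt z-E_{3i}\big),\\
\textstyle\sum_mV_{3m}V_{im}&=2(y-1)\big(yE_{3i}-\sqrt z\,E_{i3}\big),\\
\textstyle\sum_mV_{3m}V_{3m}&=(y-1)(y-z)\big(\I'/y+2E_{33}/\sqrt z\big).
\end{align*}
Formula \eqref{phi}, with $C=yB+A$, now gives
\begin{align*}
\phi_{ij}&=\delta_{ij}\big(-(yC+zB)\I'+f_1E_{33}\big)-(yC-zB)J_{ij},\\
\phi_{i3}&=(z-y)C\,E_{i3}/\sqrt z+(y-z)B\,E_{3i},\\
\phi_{3i}&=(y-1)\sqrt z\,B\,E_{i3}+(1-y)C\,E_{3i},\\
\phi_{33}&=\Big(2C-A-\frac{\gamma}{2y}\Big)\I'+\Big(f_2-\frac{\gamma+A(y-v)}{\sqrt z}\Big)E_{33}.
\end{align*}
The last three lines are the stated ones, by \eqref{six} and the definitions of $f_1$, $\gamma$ and $\gamma^*$. For the first line, write $yC\pm zB=(C\pm yB)-(1-y)C\mp(y-z)B$. Then \eqref{six} gives $yC-zB=\beta_s+\beta_t-\beta_r$ and $yC+zB=-f_1\cosh\frac r2+\frac{s-t}2$.
\end{proof}

\begin{proposition}\label{nonconf1}
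The entries of $\pi^{3/2}a_2(\Delta_1)$ are
\begin{align*}
(i,i):&\quad K_{11}(\delta_\parallel^2(h))+2W_{11}(\square_\parallel(h))+k^{-2}\Big(K_3(\delta_3^2(h))+H_3\big(\delta_3(h)\cdot\delta_3(h)\big)\Big),\\
(3,3):&\quad K_1(\delta_\parallel^2(h))+H_1(\square_\parallel(h))+k^{-2}\Big(K_{33}(\delta_3^2(h))+(H_4+2W_{33})\big(\delta_3(h)\cdot\delta_3(h)\big)\Big),
\end{align*}
and, for $\mu\ne\nu$ in $\{1,2,3\}$,
\[
\Theta_{\mu\nu}=k^{-c(\mu,\nu)}\Big(K_{\mu\nu}\big(\delta_\mu\delta_\nu(h)\big)+S_{\mu\nu}\big([\delta_\mu(h),\delta_\nu(h)]\big)+W_{\mu\nu}\big(\{\delta_\mu(h),\delta_\nu(h)\}\big)\Big).
\]
Here $c(\mu,\nu)$ is the number of indices equal to $3$. The diagonal functions are
\begin{align*}
K_{11}&=K_1\cosh\tfrac r2+\tfrac18, & W_{11}&=\tfrac12H_1\cosh\tfrac r2,\\
K_3&=-\frac{K_1}{\sqrt z}, & H_3&=-\frac{H_1}{\sqrt z}-\frac{\gamma}{4sty},\\
K_{33}&=K_2+\frac1{4\sqrt z}, & W_{33}&=-\frac{1+z}{4z}H_1+\frac{\gamma-\gamma^*}{16st\sqrt z},\qquad H_4=-\frac{\gamma+\gamma^*}{8st\sqrt z},
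\end{align*}
and the off-diagonal ones are
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|ccc}
(\mu,\nu) & K_{\mu\nu} & S_{\mu\nu} & W_{\mu\nu}\\ \hline
(1,2),\ (2,1) & 0 & S_1 & 0\\
(i,3) & \dfrac{\beta_r-1+r/2}{4r\sqrt z} & \dfrac{S_1}{2\sqrt z} & \dfrac{z^{-1}-1}4\,H_1\\
(3,i) & \dfrac{1-\beta_r+r/2}{4r} & \dfrac{S_1}2 & \dfrac{\sinh(r/2)}2\,H_1
\end{array}
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{master} and \eqref{table} to Lemma \ref{phis}. The diagonal entries can be read off directly. For the $(3,3)$ entry, note that $H_4+2W_{33}=H_2-\gamma^*/(2st\sqrt z)$.

For $\mu\neq\nu$, only $\phi_{\mu\nu}$ and $\phi_{\nu\mu}$ have a nonzero $(\mu,\nu)$ entry. Call these entries $\phi'$ and $\phi''$. Then $K_{\mu\nu}=\cK(\phi'+\phi'')$, $W_{\mu\nu}=\frac12\cH(\phi'+\phi'')$ and $S_{\mu\nu}=\frac12\cH(\phi'-\phi'')$, where
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cc}
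(\mu,\nu) & \phi'+\phi'' & \phi'-\phi''\\ \hline
(1,2),\ (2,1) & 0 & 2(\beta_r-\beta_s-\beta_t)\\
(i,3) & z^{-1/2}\big(-f_1\sinh\frac r2+\frac{t-s}2\big) & z^{-1/2}\big(2\beta_r+\frac r2-\beta_s-\beta_t\big)\\
(3,i) & f_1\sinh\frac r2+\frac{t-s}2 & 2\beta_r-\frac r2-\beta_s-\beta_t
\end{array}
\]
Now use \eqref{table} again.
\end{proof}

Subtracting Proposition \ref{nonconf1} from Theorem \ref{nonconfR} proves the second main result of \cite{DGK}.

\begin{theorem}\label{nonconfRic}
The Ricci density of the non-conformal metric is given by
\begin{align*}
-\pi^{3/2}\Ric={}&\Big(\tilde K_{11}(\delta_\parallel^2(h))+2\tilde W_{11}(\square_\parallel(h))+k^{-2}\tilde K_3(\delta_3^2(h))+k^{-2}\tilde H_3\big(\delta_3(h)\cdot\delta_3(h)\big)\Big)\I'\\
&+k^{-2}\Big(\tilde K_{33}(\delta_3^2(h))+(\tilde H_4+2W_{33})\big(\delta_3(h)\cdot\delta_3(h)\big)\Big)E_{33}+\sum_{\mu\ne\nu}\Theta_{\mu\nu}E_{\mu\nu},
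\end{align*}
where
\[
\tilde K_{11}=K_{11}-K_1=\frac{z-1+r\sqrt z}{4r(1+\sqrt z)^2},\qquad
\tilde K_3=K_3-K_2=\frac{\tilde K_{11}}{\sqrt z},\qquad \tilde K_{33}=\frac1{4\sqrt z},
\]
and $\tilde W_{11}=W_{11}-\frac12H_1$, $\tilde H_3=H_3-H_2$, $\tilde H_4=H_4-H_2$.\qed
\end{theorem}

\begin{remark}\label{sign}
At the origin $H_1=0$ and $\gamma/st=\gamma^*/st=\frac12$. So there $\tilde K_{11}=\tilde K_3=K_{i3}=K_{3i}=\frac18$, $\tilde K_{33}=\frac14$ and $\tilde H_3=\tilde H_4=-\frac14$, and all the functions $W$ vanish. For $\theta=0$ the nonzero entries of $8\pi^{3/2}e^{2h}\Ric$ are therefore
\[
(i,i):\ e^{2h}(h_{11}+h_{22})+h_{33}-2h_3^2,\qquad (i,3),(3,i):\ e^hh_{i3},\qquad (3,3):\ 2h_{33}-2h_3^2 .
\]
This is the classical Ricci tensor in the orthonormal frame.

In the arXiv text of \cite{DGK}, $H_4$ is printed with the opposite sign. That is a misprint. It would give $\tilde H_4(0,0)=0$, whereas both the classical formula and the limit stated in \cite{DGK} require $-\frac14$.
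\end{remark}

\appendix
\section{The functions in expanded form}

The functions of Section 3 are already in the form given in \cite{DGK}. For those of Section 4, substitute $\beta_s=\frac{s(y+1)}{2(y-1)}$ and the analogous expressions for $\beta_t$ and $\beta_r$. The one-variable functions become
\begin{align*}
K_1&=\frac{\sqrt z\,(2z-rz-2-r)}{4r(z-1)^2}, & K_2&=\frac{1-z^2+2rz}{4r\sqrt z\,(z-1)^2}, & K_{33}&=\frac{1-z^2+rz^2+r}{4r\sqrt z\,(z-1)^2},\\
K_{i3}&=\frac{(r-1)z+1}{4r\sqrt z\,(z-1)}, & K_{3i}&=\frac{z-r-1}{4r(z-1)}, & K_{11}&=-\sqrt z\,K_2 .
\end{align*}
Put $D=(y-1)(v-1)(z-1)$ and $Z=str(z-1)D$. We have
\[
(z-1)\gamma=sy(v-1)-t(y-1),\qquad (z-1)\gamma^*=tv(y-1)-s(v-1).
\]
It follows that
\begin{gather*}
S_1=\frac1{2st}-\frac{sy(v-1)^2+tv(y-1)^2}{2stD},\qquad H_4=-\frac{r(y-1)(v-1)}{8st\sqrt z\,(z-1)},\\
H_1=\frac{\sqrt z\,N_1}{Z},\qquad H_2=\frac{N_2}{4\sqrt z\,Z},\qquad H_3=\frac{N_3}{4yZ},\qquad W_{33}=\frac{N_4}{16\sqrt z\,Z}.
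\end{gather*}
The numerators are obtained by collecting the coefficients of $s^2$, $t^2$, $st$ and $s-t$:
\begin{align*}
N_1={}&D\big(r(\beta_s-\beta_t)+(s-t)(1-\beta_r)\big)\\
={}&y(v-1)^2s^2-v(y-1)^2t^2-(y-v)(z-1)st+D(s-t),\\[1ex]
N_2={}&-2(1+z)N_1+rD(z-1)\gamma^*\\
={}&(v-1)^2(z-3yz-y-1)s^2+(y-1)^2v(z+vz-v+3)t^2-2(1+z)D(s-t)\\
&+(z-1)(z^2+yz-5vz+4z+2v^2+y-5v+1)st,\\[1ex]
N_3={}&-4yN_1-rD(z-1)\gamma\\
={}&y(v-1)^2(z-yz-3y-1)s^2+(y-1)^2(vz+3z-v+1)t^2-4yD(s-t)\\
&+(7z-7z^2-z^3+2y^2z+3yz^2+vz^2-3y-2y^2-v+1)st,\\[1ex]
N_4={}&-4(1+z)N_1+rD(z-1)(\gamma-\gamma^*)\\
={}&(v-1)^2(1-4y-y^2-z-4yz+y^2z)s^2-(y-1)^2(1-4v-v^2-z-4vz+v^2z)t^2\\
&+2(y+1)(v+1)(z-1)(y-v)st-4(1+z)D(s-t).
\end{align*}
With $y=e^s$, $v=e^t$ and $z=e^{s+t}$, these are the expressions of \cite[Section 4]{DGK}, apart from the sign of $H_4$. The functions called $K_{22}$ and $W_{22}$ there equal $K_{11}$ and $W_{11}$.

\begin{thebibliography}{99}

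\bibitem{CM}
A. Connes and H. Moscovici, \emph{Modular curvature for noncommutative two-tori}, J. Amer. Math. Soc. \textbf{27} (2014), 639--684.

\bibitem{CT}
A. Connes and P. Tretkoff, \emph{The Gauss--Bonnet theorem for the noncommutative two torus}, Noncommutative geometry, arithmetic, and related topics, Johns Hopkins Univ. Press, 2011, 141--158.

\bibitem{DGK}
R. Dong, A. Ghorbanpour and M. Khalkhali, \emph{The Ricci curvature for noncommutative three tori}, arXiv:1808.02977.

\bibitem{FK}
F. Fathizadeh and M. Khalkhali, \emph{Scalar curvature for the noncommutative two torus}, J. Noncommut. Geom. \textbf{7} (2013), 1145--1183.

\bibitem{FGK}
R. Floricel, A. Ghorbanpour and M. Khalkhali, \emph{The Ricci curvature in noncommutative geometry}, arXiv:1612.06688.

\bibitem{GK}
A. Ghorbanpour and M. Khalkhali, \emph{Spectral geometry of functional metrics on noncommutative tori}, arXiv:1811.04004.

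\bibitem{IM}
B. Iochum and T. Masson, \emph{Heat asymptotics for nonminimal Laplace type operators and application to noncommutative tori}, arXiv:1707.09657.

\bibitem{KMS}
M. Khalkhali, A. Moatadelro and S. Sadeghi, \emph{A scalar curvature formula for the noncommutative 3-torus}, arXiv:1610.04740.

\bibitem{Lesch}
M. Lesch, \emph{Divided differences in noncommutative geometry: rearrangement lemma, functional calculus and expansional formula}, J. Noncommut. Geom. \textbf{11} (2017), 193--223.

\bibitem{LM}
M. Lesch and H. Moscovici, \emph{Modular curvature and Morita equivalence}, Geom. Funct. Anal. \textbf{26} (2016), 818--873.

\bibitem{Liu}
Y. Liu, \emph{Hypergeometric function and modular curvature I. Hypergeometric functions in heat coefficients}, arXiv:1810.09939.

\bibitem{NSZ}
T. van Nuland, F. Sukochev and D. Zanin, \emph{Local invariants of conformally deformed non-commutative tori II: multiple operator integrals}, arXiv:2303.04686.

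\bibitem{SZ}
F. Sukochev and D. Zanin, \emph{Local invariants of noncommutative tori}, St. Petersburg Math. J. \textbf{35} (2024), 377--415.

\end{thebibliography}
\end{document}
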